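\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{proposition}[remark]{Proposition}

\title{The gap between the Severi lines in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a minimal surface of general type with maximal Albanese dimension, and let $q=\dim\Alb(X)$. In characteristic different from two and for $K_X^2<\frac92\chi(\O_X)$, Conti proved that $K_X^2-4\chi(\O_X)$ either equals $4(q-2)$ or is at least $8(q-2)$. When the Albanese morphism is separable we replace $\frac92$ by $\frac{28}5$, and we show that this constant is optimal. Without separability we obtain $\frac{14}3$.

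We also treat characteristic two, in the same ranges. There the lower bound $4(q-2)$ remains true but the gap does not: the values taken in it are exactly the numbers $4(q-2)+3j$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a minimal surface of general type with maximal Albanese dimension over an algebraically closed field of characteristic $p\geq0$. Write $\chi=\chi(\O_X)$ and $q=\dim\Alb(X)$. The Severi inequality, proved by Pardini \cite{Pa} over $\mathbb C$ and by Yuan and Zhang \cite{YZ} in general, says that
\[
\Delta_X=K_X^2-4\chi
\]
is non-negative. We study the surfaces for which $\Delta_X$ is small compared with $q$.

Suppose that $K_X^2<\frac92\chi$. Over $\mathbb C$, Lu and Zuo \cite{LZ} proved that $\Delta_X\geq4(q-2)$. Conti \cite{Co1} showed that $\Delta_X$ takes no value strictly between $4(q-2)$ and $8(q-2)$, and described the surfaces on these two lines. Building on work of Gu, Sun and Zhou \cite{GSZ2}, he extended these results to $p>2$ in \cite[Theorems 1.3 and 1.4]{Co2}. For $p=2$ he obtained the first inequality under a condition on the inseparable factors of the Albanese morphism.

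Over $\mathbb C$, Du, Ling and L\"u \cite{DLL} have recently removed the slope hypothesis from the first inequality, up to two explicit families of exceptions. This settles conjectures of Manetti \cite{Ma}. For the gap, $\frac92$ is to our knowledge still the best constant in the literature, even over $\mathbb C$. Our main result is the following. In it, the line bundle of a flat double cover $\pi\colon X_0\to Z$ is $L=(\pi_*\O_{X_0}/\O_Z)^{-1}$.

\begin{theorem}\label{gap}
Let $p$ be arbitrary and $q\geq3$. Assume one of the following:
\begin{itemize}
\item $K_X^2<\frac{14}3\chi$;
\item $K_X^2<\frac{28}5\chi$, and $\alb_X$ is separable or its image is not of general type.
\end{itemize}
If $\Delta_X\leq8(q-2)$, then $X$ is the minimal resolution of a normal double cover $X_0\to Z$, where $Z\to C$ is a smooth elliptic fibration with fibre $E$ and $g(C)=q-1$. Moreover, one of the following holds.
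\begin{enumerate}
\item $L.E=1$, $Z\simeq C\times E$ and $\Delta_X=4(q-2)+3j$, where $j=\chi(\O_{X_0})-\chi\geq0$. If $p\neq2$, then $j=0$.
\item $L.E=2$, $X_0$ is the canonical model of $X$ and $\Delta_X=8(q-2)$.
\end{enumerate}
\end{theorem}

The first inequality holds in a larger range.

\begin{theorem}\label{ineq}
In every characteristic, $K_X^2\geq4\chi+4(q-2)$ holds in each of these cases:
\begin{enumerate}
\item $K_X^2<\frac{14}3\chi$;
\item the image of $\alb_X$ is not of general type;
\item $\alb_X$ is separable and $K_X^2<6\chi$;
\item $\alb_X$ is separable of degree at least $3$.
\end{enumerate}
If in addition $q\geq3$ and $K_X^2<6\chi$, then equality holds if and only if the canonical model of $X$ is a flat double cover of a product $C\times E$ with $g(C)=q-1$, $g(E)=1$ and $L.E=1$.
\end{theorem}

The constant $6$ is optimal, since the symmetric square of a curve of genus three has $K_X^2=6$, $\chi=1$ and $q=3$. The next theorem shows that $\frac{28}5$ is optimal too, and that the exception for $p=2$ is necessary.

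\begin{theorem}\label{sharp}
Let $q\geq3$.
\begin{enumerate}
\item If $p\neq2$, there is a surface $X$ with separable Albanese morphism such that $\chi=5(q-2)-1$ and $\Delta_X=8(q-2)-1$. It satisfies $K_X^2=\frac{28}5\chi+\frac35$.
\item If $p=2$, for every $j\geq0$ there are surfaces $X$ with separable Albanese morphism and arbitrarily large $\chi$ such that $\Delta_X=4(q-2)+3j$. They satisfy $K_X^2\leq4p_g(X)+4(q-2)-j$.
\end{enumerate}
\end{theorem}

Thus, for $p\neq2$ and separable $\alb_X$, the gap holds whenever $\chi\geq5(q-2)$, and this bound is sharp for every $q\geq3$. For large $j$, part 2 shows that the inequality $K_X^2\geq4p_g-8$ of \cite{DLL} fails in characteristic two. It also shows that $q$ cannot be replaced there by $h^1(\O_X)$ in Theorem \ref{ineq}.

We have not been able to remove separability when $K_X^2\geq\frac{14}3\chi$ and the Albanese image is of general type. Nor do we prove Manetti's inequality for all surfaces in positive characteristic; see Remark \ref{open}.

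Section \ref{pre} collects preliminaries, and Section \ref{ex} proves Theorem \ref{sharp}. Section \ref{fib} treats fibrations over a curve of genus $q-1$, Section \ref{fac} the range $K_X^2<\frac{14}3\chi$, and Section \ref{sep} separable maps onto surfaces of general type. Theorems \ref{gap} and \ref{ineq} are proved in Section \ref{end}.

\paragraph{Notation and conventions}
Throughout, $X$ is as above, $k$ is the ground field, $A=\Alb(X)$, and $Y$ is the minimal model of the Albanese image. The degree and the separability of $\alb_X$ are those of $k(X)/k(Y)$. If $\alb_X$ factors through a dominant map $X\dashrightarrow Z$ with $Z$ minimal, then $K_Z$ is nef and $\Alb(Z)=A$. For spaces of sections $V$ and $W$, the span of their products is denoted by $VW$.

\section{Preliminaries}\label{pre}

\subsection{Linear systems}

On an integral projective curve, non-zero spaces of sections satisfy $\dim VW\geq\dim V+\dim W-1$. A line bundle of degree $0\leq d\leq2p_a-2$ satisfies Clifford's inequality $h^0\leq d/2+1$. We also need Castelnuovo's lemma in all characteristics.

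\begin{lemma}[\cite{CZ}]\label{cast}
Let $V$ be a space of sections of dimension $r\geq2$ on an integral curve, and let $d$ be the degree of the image in $\PP^{r-1}$. Then $\dim V^2\geq\min\{3r-3,\,r+d\}$.
\end{lemma}

\begin{proof}
Let $g$ be the genus of the normalized image, and suppose that $\dim V^2=2r-1+\gamma$ with $\gamma\leq r-3$. By \cite[Theorem 1]{CZ}, $V$ has codimension at most $\gamma-g$ in a Riemann--Roch space of that curve. Hence $d+1-g\leq r+\gamma-g$.
\end{proof}

A minimal surface of general type has $\chi\geq1$ by \cite[Corollary 3.4]{GSZ1}. For $M$ numerically equivalent to $2K_X$ we have $H^1(X,M)=0$ by \cite[Theorem II.1.7]{Ek}, since the exceptions in that theorem have trivial Albanese variety. So $h^0(M)=K_X^2+\chi$.

The general fibre of a fibration $f\colon X\to C$ is integral \cite[Chapter 7]{Ba}. If its arithmetic genus is $\rho+1$, the same vanishing gives $R^1f_*M=0$, and hence
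\begin{equation}\label{deg2}
\operatorname{rk}f_*M=3\rho,\qquad \deg f_*M=K_X^2+\chi+3\rho(g(C)-1).
\end{equation}
By rigidity, any fibre generates an abelian subvariety of $A$ of codimension at most $g(C)$.

\begin{lemma}\label{deb}
If $q\geq3$ and $K_X^2\geq\frac{14}3\chi$, then $K_X^2-2\chi\geq3(q-2)$.
\end{lemma}

\begin{proof}
For $q=3$, the left side is an integer which is at least $\frac83$. Let $q\geq4$, and recall that $p_g\geq\chi+q-1$. If the canonical image is a surface, restriction to a hyperplane section gives $K_X^2+\chi\geq p_g+2(p_g-1)-1$, which suffices.

Otherwise the moving part of $|K_X|$ is numerically $nF$, with $F$ integral and $n\geq p_g-1\geq3$. Then $K_X^2\geq nK_X.F$ and $K_X.F\geq nF^2$. We are done unless $K_X.F=2$ and $F^2=0$. In that case there is a fibration $f\colon X\to C$ of genus two, with $b=g(C)\geq q-2$. Since $R^1f_*\omega_X$ modulo torsion is $\omega_C$, we have $\deg f_*\omega_X\geq\chi+3(b-1)$. The inclusion $S^2f_*\omega_X\subset f_*\omega_X^2$ and \eqref{deg2} give $K_X^2-2\chi\geq6(b-1)\geq3(q-2)$.
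\end{proof}

\subsection{Double covers}

Let $X\dashrightarrow Z$ have degree two, with $Z$ smooth. The normalization $X_0$ of $Z$ in $k(X)$ is a flat double cover, and $\omega_{X_0}$ is the pull-back of $K_Z+L$. If the cover is separable, then $2L$ is effective. The canonical resolution exists in every characteristic (\cite[Section 6]{GSZ2}, \cite[Section 2.2]{Co2}). It gives integers $m_i\geq1$ such that
\begin{equation}\label{canres}
\begin{split}
K_X^2&\geq2(K_Z+L)^2-2\sum(m_i-1)^2,\\
\chi&=2\chi(\O_Z)+\tfrac12L.(K_Z+L)-\tfrac12\sum m_i(m_i-1).
\end{split}
\end{equation}
Hence, for every $c\geq4$,
\begin{equation}\label{dc}
K_X^2-c\chi\geq2\bigl(K_Z^2-c\chi(\O_Z)\bigr)+\bigl(4-\tfrac c2\bigr)K_Z.L-\bigl(\tfrac c2-2\bigr)L^2.
\end{equation}
Equality forces all $m_i=1$, which means that $X_0$ has only rational double points.

\subsection{Elliptic surfaces with maximal Albanese dimension}

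Let $Z\to C$ be a minimal elliptic surface of maximal Albanese dimension with general fibre $E$. We use the following facts from \cite[Section 2.1]{Co2}.
\begin{itemize}
\item Every fibre is supported on a smooth elliptic curve, $K_Z^2=\chi(\O_Z)=0$, and $\dim\Alb(Z)=g(C)+1$.
\item $K_Z$ is numerically $\kappa E$ with $\kappa\geq2g(C)-2$. Equality holds exactly when the fibration is smooth.
\item If a line bundle has degree one on $E$, then $Z\simeq C\times E$.
\end{itemize}
For $q\geq3$, we say that $X$ is \emph{of elliptic type} if it is birationally a double cover of such a surface with $g(C)=q-1$.

\begin{proposition}\label{ell}
Let $X\dashrightarrow Z$ have degree two, with $Z$ as above and $b=g(C)\geq2$. Then $X$ is the minimal resolution of $X_0$, we have $L.E\geq1$, and
\[
\Delta_X\geq4(b-1)L.E.
\]
Equality holds if and only if $Z\to C$ is smooth and $X_0$ is the canonical model of $X$. If $L.E=1$, then $\Delta_X=4(b-1)+3j$ with $j=\chi(\O_{X_0})-\chi$, and $j=0$ if $p\neq2$.
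\end{proposition}

\begin{proof}
The surface $Z$ contains no rational curves. So $X\to X_0$ is a morphism, and it contracts all rational curves. The pull-back of $E$ has canonical degree $2L.E$, which must be positive. The inequality and its equality case now follow from \eqref{dc} with $c=4$.

Suppose that $L.E=1$. Then $Z=C\times E$, and $f\colon X\to C$ has genus two. Write $K_X$ as the pull-back of $K_{X_0}$ minus an effective exceptional divisor $\Theta$. Then $\Delta_X=4(b-1)+4j-K_X.\Theta$, so we must show that $K_X.\Theta=j$.

Let $\Phi$ be a fibre containing a non-zero part $\Theta_\Phi$ of $\Theta$. Some exceptional component $\Gamma_1$ of $\Phi$ has positive canonical degree, and so does a component $\Gamma_0$ dominating $E$. As $K_X.\Phi=2$, both have multiplicity one and canonical degree one, and all other components are $(-2)$-curves. Let $j_\Phi$ be the multiplicity of $\Gamma_1$ in $\Theta$, so that $K_X.\Theta=\sum j_\Phi$. Write $j_\Phi\Phi-\Theta_\Phi=j_\Phi\Gamma_0+G$. The divisor $G$ is supported on the $(-2)$-curves and meets each of them non-positively, so $G\geq0$. Thus $j_\Phi$ is the least integer $i$ with $i\Phi\geq\Theta_\Phi$.

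Take a general $\alpha\in\Pic^0(E)$. A fibre of genus two is not multiple, hence is $1$-connected, and $\alpha$ is non-trivial on it. So $R^1f_*(\omega_X\otimes\alpha)=0$. The derived direct image of $\omega_{X_0}\otimes\alpha$ on $C$ is the line bundle $\mathcal M$ obtained by pushing forward $\omega_Z\otimes L\otimes\alpha$. Its local generators vanish at one point of each fibre of $Z$. For general $\alpha$, no singular point of $X_0$ lies over these points. Therefore $f_*(\omega_X\otimes\alpha)$ has colength $\sum j_\Phi$ in $\mathcal M$. Comparing Euler characteristics gives $j=\sum j_\Phi$.

Finally let $p\neq2$, and suppose that such a fibre $\Phi$ exists. Since $\Gamma_0$ has multiplicity one, the corresponding fibre of $Z$ is not in the branch divisor. It meets that divisor with degree two, so the branch divisor has at most double points on it. This gives $\Theta_\Phi=0$, a contradiction.
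\end{proof}

\section{Examples}\label{ex}

The two examples below prove Theorem \ref{sharp}. In both, $C$ has genus $q-1\geq2$. The pencil in the first is classical over $\mathbb C$; see \cite{CC,Xi1}.

\begin{example}[Triple covers of a product elliptic surface]
Let $p\neq2$ and let $S$ be the symmetric square of an elliptic curve $E$. Let $F$ be a fibre of the sum map $S\to E$, and let $D$ be a section with $D^2=1$. Put $G=2D-F\equiv-K_S$. The general fibre of the difference map $S\to E/{\pm1}$ has class $2G$.

The divisor $\Gamma=D+G$ has $\Gamma^2=\Gamma.F=3$, $\Gamma.G=1$, $p_a(\Gamma)=2$ and $h^0(\Gamma)\geq2$. A non-integral member of $|\Gamma|$ is the sum of a curve of class $G$ and a curve of class $D$. There are finitely many of the former, and the latter do not move linearly. So a pencil in $|\Gamma|$ has integral general member. This member is smooth at the base points, because $\Gamma^2<4$.

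It is also separable over $E$. This needs checking only for $p=3$. Write $S=\PP(\mathcal E)$. The equations of inseparable members are sections of a twist of the Frobenius pull-back of $\mathcal E$. This bundle is semistable of degree one, so there is at most one such member.

Three blow-ups give a fibration $f\colon S'\to\PP^1$ of genus two. Its relative canonical class is $D$ plus a fibre, so it is nef with square $5$. Also $R^1f_*\O_{S'}=\O\oplus\O(-1)$, because $h^1(\O_{S'})=1$ and $h^2(\O_{S'})=0$.

For $n\geq q$, choose a simply ramified map $C\to\PP^1$ of degree $n$ \cite[Proposition 8.1]{Fu}. After an automorphism of $\PP^1$, the fibres of $f$ over the branch points are integral, with at most double points. Then $S'\times_{\PP^1}C$ has only singularities of type $A$. Its minimal resolution $X$ has nef canonical class, is a separable triple cover of $C\times E$, and satisfies
\[
h^1(\O_X)=q,\qquad\chi=n+q-2,\qquad K_X^2=5n+8(q-2).
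\]
Taking $n=4(q-2)-1$ proves part 1 of Theorem \ref{sharp}.
\end{example}

\begin{example}[Surfaces in the gap in characteristic two]
This construction was suggested by the supersingular pencils of Moret-Bailly \cite{MB}. Let $p=2$, and let $E$ be the curve $y^2+y=x^3$ with origin $o$. In the local parameter $z=x/y$ at $o$ we have $xz^2=1+z^3+O(z^6)$.

Fix $j$ points of $C$ and a line bundle $N$ of degree $n\gg0$. Near each of these points, choose a parameter $u$ and a trivialization of $N$. Choose $c\in H^0(N^2)$ with simple zeros and with $c\equiv1+u^7\pmod{u^8}$ at the $j$ points. Choose a non-zero $a\in H^0(N)$ which vanishes to order $7$ at these points, and at no other zero of $c$ or of $dc$. Consider the separable double cover
\[
X_0\colon\quad T^2+aT=cx
\]
of $Z=C\times E$, with $L=N\boxtimes\O_E(o)$.

Since $dx$ has no zeros, $X_0$ is smooth over $C\times(E\setminus o)$. Near $C\times o$, put $\tau=zT$. The equation becomes $\tau^2+az\tau=c(1+z^3+\cdots)$. So the singular points are given by $z=dc=ac=0$, and there is one over each of the $j$ chosen points. With $s=\tau+1$, each has an equation
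\[
s^2=z^3+u^7+\text{terms of higher weight}.
\]

Blow up the origin of the base. The only singular point above it is the origin of the chart $z=uz_1$, $s=us_1$, where $s_1^2=u(z_1^3+u^4)+\cdots$. Blow up once more and divide $s_1$ by the square of the exceptional equation. The two charts $s_2^2=z_2^3+u+\cdots$ and $s_2^2=u_2+\cdots$ show that the cover is now smooth. Hence $(m_1,m_2)=(1,2)$, and \eqref{canres} gives $\chi=n+q-2-j$ for the minimal resolution $X$.

The surface $X$ is minimal, since $Z$ has no rational curves, and it is of general type, since $\chi>0$. The fibre over any further zero of $a$ is irreducible of geometric genus one, so $\dim\Alb(X)=q$. Proposition \ref{ell} gives
\[
\Delta_X=4(q-2)+3j,\qquad K_X^2=4n+8(q-2)-j.
\]
Each singular point has geometric genus one, so its adjoint ideal is the maximal ideal. All sections of $K_Z+L$ vanish on $C\times o$, and therefore give canonical forms on $X$. Thus $p_g(X)\geq n+q-2$, which proves part 2 of Theorem \ref{sharp}.
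\end{example}

\section{Fibrations over a curve of genus $q-1$}\label{fib}

We combine Xiao's method \cite{Xi2} with products of twisted linear series, in the spirit of Abramovich and Harris \cite{AH}. When the general fibre is singular, Xiao's slope inequality is not available in its usual form (see \cite{GSZ1}). A weaker estimate will suffice.

\begin{proposition}\label{fibr}
Let $q\geq3$ and let $f\colon X\to C$ be a fibration with $g(C)=q-1$. Suppose that $K_X^2\geq\frac{14}3\chi$ and $\Delta_X\leq8(q-2)$. Then $\Delta_X\geq4(q-2)$. Moreover, either $X$ is of elliptic type or $K_X^2\geq5\chi+3(q-2)$.
\end{proposition}

\begin{proof}
Let $F$ denote both the geometric generic fibre and the class of a fibre. Put $\rho=p_a(F)-1$ and $e=\chi+\rho(q-2)$.

\emph{Step 1: twisted Hodge bundles.}
Choose an elliptic curve $J\subset\Pic^0(X)$ complementary to $\Pic^0(C)$. Since $\alb_X$ does not contract $F$, the curve $J$ maps with finite kernel to the Jacobian of the normalization of $F$. Let $\alpha\in J$ have large prime order $\ell\neq p$. Replace $k$ by an algebraic closure of $k(J)$; the conclusion descends by specialization. Let $\gamma\in J$ be the generic point, and put
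\[
\mathcal E_i=f_*(\omega_X\otimes\gamma\otimes\alpha^i),\qquad i\in\mathbb Z/\ell.
\]
These bundles have rank $\rho$ and degree at least $e$, and they are conjugate under automorphisms of the ground field.

By \cite[Theorem 2.7]{Lan}, their Harder--Narasimhan quotients are strongly semistable after pull-back by a power $C'\to C$ of Frobenius (the identity if $p=0$). Let $\mu_1\geq\dots\geq\mu_\rho$ be the slopes, counted with multiplicity and divided by $\deg(C'/C)$. They do not depend on $i$, and $\sum\mu_j\geq e$.

Let $F'\to F$ be the integral \'etale cover defined by $\alpha$. Put
\[
V=H^0(F',\omega_{F'}\otimes\gamma)=\bigoplus_iH^0(F,\omega_F\otimes\gamma\otimes\alpha^i),\qquad r=\dim V=\ell\rho.
\]
The system $V$ has no base points. Indeed, a base point would give an orbit $\Sigma$ of $\ell$ base points. The sheaf $\mathcal F=I_\Sigma\otimes\omega_{F'}\otimes\gamma$ would have $h^0=r$ and $h^1=\ell$. Multiplying $H^0(\mathcal F)$ by $\operatorname{Hom}(\mathcal F,\omega_{F'})$ would give $r+\ell-1\leq h^0(\omega_{F'})=r+1$, which is false.

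\emph{Step 2: a lower bound for $K_X^2$.}
For $t\geq0$ with $K_X-tF$ pseudo-effective, let $P_t$ be the positive part of its Zariski decomposition, and put $d(t)=P_t.F$. By maximality of the positive part, $d$ is concave and non-increasing, and $P_t-P_{t'}-(t'-t)F$ is pseudo-effective for $t<t'$. Hence $P_t^2-P_{t'}^2\geq(t'-t)(d(t)+d(t'))$. Define $t(y)=\sup\{t:d(t)\geq y\}$ for $0\leq y\leq2\rho$. This function is concave and non-increasing, and
\[
K_X^2\geq2\int d(t)\,dt=2\int_0^{2\rho}t(y)\,dy.
\]
All $(-2)$-curves are vertical, so $K_X-tF$ is nef for small $t>0$. Thus $t_0=t(2\rho)$ is positive.

We claim that $\mu_j\leq t(j)$ and $\mu_\rho\leq t_0$. On $C'$, take the part of slope at least $\mu_j$ in each $\mathcal E_i$. On a smooth model of $X\times_CC'$, we may assume that the sum of their base ideals is $\O(-G)$ for a divisor $G$. Then $K_X-\mu_jF-G$ is nef, being a quotient of a nef $\mathbb Q$-twisted bundle. Its degree on a fibre is an integer, and $\ell$ times this integer is the moving degree of a subspace of $V$ of dimension at least $\ell j$. So it is at least $j$. For $j=\rho$ it equals $2\rho$, by Step 1. Pushing forward to $X$ proves the claim.

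With $u(y)=t(y)-t_0$, we have obtained
\begin{equation}\label{xiao}
K_X^2\geq4\rho t_0+2\int_0^{2\rho}u,\qquad e\leq\rho t_0+\sum_{j=1}^{\rho-1}u(j).
\end{equation}

\emph{Step 3: $\rho\leq2$.}
Suppose that $\rho\geq3$, and put $\lambda=\max\{\frac{56}{12+\rho},\frac83\}<4$. We claim that $2\int u\geq\lambda\sum_{j=1}^{\rho-1}u(j)$. We may replace $u$ by its linear interpolation at the integers. This is a non-negative combination of the functions $u_c=2\rho-\max\{y,c\}$, for integers $0\leq c<2\rho$.

We have $2\int u_c=4\rho^2-c^2$. For $c\geq\rho$, its ratio to $\sum u_c(j)$ is $(2\rho+c)/(\rho-1)$, which increases with $c$. So it suffices to treat $c\leq\rho$, where the claim reads
\[
4\rho^2-\tfrac32\lambda\rho(\rho-1)\geq c^2-\tfrac12\lambda c(c-1).
\]
For $\rho=3,4,5$ the left side is $\frac{12}5$, $1$, $\frac{20}{17}$, and the right side is at most $1$ because $\lambda\geq3$. For $\rho\geq6$ the left side is at least $4$ and the right side is at most $\frac43$. This proves the claim.

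Since $t_0>0$, \eqref{xiao} gives $K_X^2>\lambda e$. On the other hand, $8(q-2)\geq\Delta_X$ gives
\[
56e-(12+\rho)K_X^2\geq(\rho-2)(6K_X^2-28\chi)\geq0,
\]
a contradiction.

\emph{Step 4: the cases $\rho=1,2$.}
If $\rho=1$, then \eqref{xiao} gives $K_X^2\geq4e$. If $\rho=2$, then $2\int u\geq5u(1)$, so
\[
4e\geq K_X^2\geq8t_0+5u(1)\geq4e+u(1).
\]
This forces $u(1)=0$, $K_X^2=4e=8t_0$ and $\mu_1=\mu_2=t_0$. In both cases $\Delta_X\geq4(q-2)$, and the $\mathcal E_i$ are strongly semistable of slope at least $e/\rho$.

Consider, for $s\in\mathbb Z/\ell$, the maps
\[
\bigoplus_i\mathcal E_i\otimes\mathcal E_{s-i}\longrightarrow f_*(\omega_X^2\otimes\gamma^2\otimes\alpha^s).
\]
Their sources are semistable \cite[Theorem 6.1]{Lan}. If one of them is generically surjective, its target has degree at least $6e$. Then \eqref{deg2} gives $K_X^2\geq5\chi+3\rho(q-2)$, as required.

Otherwise $\dim V^2\leq3r-\ell$. By Lemma \ref{cast}, the image $\Gamma\subset\PP^{r-1}$ of $F'$ has degree less than $2r$. Since $V$ is base point free of degree $2r$, the map $F'\to\Gamma$ has degree two and $\deg\Gamma=r$. Hence $p_a(\Gamma)\leq1$. The group $\mathbb Z/\ell$ acts freely on the normalization of $F'$. As $\ell>2$, it also acts freely on that of $\Gamma$. So $\Gamma$ is smooth of genus one.

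The quotient map $F\to\Gamma_0=\Gamma/(\mathbb Z/\ell)$ is defined over $k(C)$. It gives a map $X\dashrightarrow Z$ of degree two onto a minimal elliptic surface over $C$. Both $\omega_{F'}$ and $\omega_{F'}\otimes\gamma$ are pulled back from $\Gamma$, hence so is the non-torsion bundle $\gamma|_{F'}$. Therefore the norm of $\gamma|_F$ on $\Gamma_0$ is non-trivial. This norm is the pull-back of $\gamma$ by the map $\Gamma_0\to A$ that sums $\alb_X$ over the fibres of $F\to\Gamma_0$. So that map is non-constant, and $Z$ has maximal Albanese dimension.
\end{proof}

\section{Factors of the Albanese morphism}\label{fac}

The difficulty for $p=2$ in \cite[Section 8]{Co2} is that $K_Z.L$ may be negative for an inseparable double cover. The next proposition produces a cover for which it is positive when $Z$ is of general type. The proof uses Pardini's covers \cite{Pa}, together with filtration and multiplication arguments of the kind used in \cite{BPS,GSZ2,LZ}.

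\begin{proposition}\label{factor}
If $K_X^2<\frac{14}3\chi$, then $\alb_X$ factors through a map $X\dashrightarrow Z$ of degree two, with $Z$ minimal, such that $K_Z.L>0$ if $Z$ is of general type.
\end{proposition}

\begin{proof}
Let $n\neq p$ be a large prime, and let $a_n\colon X_n\to A$ be the pull-back of $\alb_X$ by multiplication by $n$. Let $H$ be the pull-back by $a_n$ of a fixed very ample divisor. Put $K=K_{X_n}$ and $\chi_n=\chi(\O_{X_n})$. Then $K^2=n^{2q}K_X^2$, $\chi_n=n^{2q}\chi$, and $K.H$ is a positive constant times $n^{2q-2}$. The pull-back $\Gamma\in|H|$ of a general hyperplane section is integral \cite[Lemma 4.1]{GSZ2}. We write $\gtrsim$ for an inequality that holds up to $O(n^{2q-2})$.

\emph{Step 1: two inequalities.}
For $j\geq0$, put $U_j=H^0(K-jH)$. Only $O(n^2)$ of these spaces are non-zero. For such $j$, let $M_j$ be the moving part of $|K-jH|$, which is nef, and put $d_j=M_j.H$. The restriction $V_j=U_j|_\Gamma$ has dimension $r_j=\dim U_j-\dim U_{j+1}$. Clifford's inequality gives $2r_j-2\leq d_j\leq K.H$.

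Let $t$ be the least index such that $U_t$ does not define a birational map. Put $m=\dim U_t$, $v=\sum_{j<t}r_j$ and $M=M_t$, with $M=0$ if $m=0$. Then $v+m\geq\chi_n-1$. Since $M_j-M_{j+1}-H$ is effective, we have $M_j^2-M_{j+1}^2\geq d_j+d_{j+1}$. Summing gives
\begin{equation}\label{first}
K^2\gtrsim4v+M^2.
\end{equation}

Suppose that $t\geq1$, and filter $H^0(2K)$ by the order of vanishing along $\Gamma$. For $1\leq j<t$, the graded pieces of orders $2j-1$ and $2j$ have dimension at least $\dim V_j^2$. This is at least $3r_j-3$, by Lemma \ref{cast}. Hence
\[
h^0(2K)\gtrsim6v+h^0(2K-(2t-1)H).
\]
The same filtration of $U_t^2$, with the bound $\dim V_j^2\geq2r_j-1$, gives $\dim U_t^2\gtrsim4m$. Let $c$ be the equation of $\Gamma$. If $m>0$, the ratios of elements of $U_t$ generate a proper subfield of $k(X_n)$. As $U_{t-1}$ is birational, some $s\in U_{t-1}$ lies outside the line spanned by $cU_t$ over this subfield. So $H^0(2K-(2t-1)H)$ contains $cU_t^2\oplus sU_t$. We conclude that
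\begin{equation}\label{second}
K^2+\chi_n\gtrsim6v+5m.
\end{equation}

Adding twice \eqref{second} to \eqref{first} gives $6m-M^2\gtrsim14\chi_n-3K^2$. If $t=0$, we have directly $6m-M^2\gtrsim6\chi_n-K^2$. In both cases, there is $\varepsilon>0$ such that
\begin{equation}\label{tail}
6m-M^2\geq\varepsilon n^{2q}\qquad\text{for all large }n.
\end{equation}

\emph{Step 2: the double cover.}
By \eqref{tail} we have $m>r_t$, so $U_{t+1}\neq0$. Therefore $a_n$ factors through the map defined by $U_t$. Let $\delta\geq2$ be the degree of this map. Let $Z'$ be a resolution of its image, with hyperplane class $N$, and let $Z_n$ be the minimal model of $Z'$. Then $M^2\geq\delta N^2$ and $K_{Z'}.N\geq0$.

Clifford's inequality on a general hyperplane section $G$ gives $N^2\geq2m-4$. So $\delta=2$, by \eqref{tail}. If $N^2\leq K_{Z'}.N$, then Clifford's inequality also applies to $2N|_G$. With Lemma \ref{cast} it gives $N^2+1\geq3m-6$, contradicting \eqref{tail}. So $N^2>K_{Z'}.N$, and the image $\bar N$ of $N$ on $Z_n$ satisfies $\bar N^2>K_{Z_n}.\bar N$.

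Suppose that $Z_n$ is of general type. The Hodge index theorem then gives $K_{Z_n}.\bar N>K_{Z_n}^2$. Let $L_n$ be the line bundle of the normal double cover of $Z_n$. Canonical forms on $X_n$ are sections of the dualizing sheaf of this cover, so the pull-back of $K_{Z_n}+L_n-\bar N$ is effective. Intersecting with $K_{Z_n}$ gives $K_{Z_n}.L_n>0$.

\emph{Step 3: descent.}
The group $A[n]$ permutes the subfields of index two in $k(X_n)$ that contain the function field of $a_n(X_n)$. The separable ones correspond to involutions, and there are fewer than $\deg\alb_X$ of them. At most one is inseparable, because the differential of $\alb_X$ is not zero \cite{Ig}. So for $n>\deg\alb_X$ every orbit is trivial. Taking invariants in $k(Z_n)$ gives a map $X\dashrightarrow Z$ of degree two over $A$. The surface $Z_n$ is an \'etale cover of $Z$, and $L_n$ is the pull-back of $L$.
\end{proof}

\begin{corollary}\label{low}
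If $q\geq3$ and $K_X^2<\frac{14}3\chi$, then $X$ is of elliptic type or $\Delta_X>8(q-2)$. In particular $\Delta_X\geq4(q-2)$.
\end{corollary}

\begin{proof}
The last assertion follows from the first and Proposition \ref{ell}. We argue by induction on $\deg\alb_X$, as in \cite{LZ}. Take $Z$ as in Proposition \ref{factor}. If $Z$ is not of general type, it is elliptic over a curve of genus $q-1$, and we are done. So let $Z$ be of general type.

If $K_Z^2<\frac{14}3\chi(\O_Z)$, then \eqref{dc} and induction give $\Delta_X>2\Delta_Z\geq8(q-2)$. Otherwise \eqref{dc} with $c=\frac{14}3$ gives $L^2>5K_Z.L$. By the Hodge index theorem, $K_Z.L>5K_Z^2$. Lemma \ref{deb} then gives $\Delta_X\geq2K_Z.L>30(q-2)$.
\end{proof}

\section{Severi type inequalities for separable maps}\label{sep}

\subsection{The birational case}

We need Reid's inequality $K^2\geq6\chi$ for the Albanese image. Over $\mathbb C$ it is proved in \cite{DL}, by a study of the diagonal and of the difference map to $A$. We give a proof valid in all characteristics, which also uses the difference map. Singularities are handled by deforming away the exceptional curves, as in Laufer's analytic theory \cite{Lau}.

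For a smooth surface $Y$, let $\mathcal P_n$ be the quotient of $\O_{Y\times Y}$ by the $n$-th power of the ideal of the diagonal. It is a vector bundle on $Y$ with graded pieces $S^i\Omega_Y$ for $i<n$. Riemann--Roch and Noether's formula give
\begin{equation}\label{jets}
\chi(\mathcal P_n)=\tfrac1{12}\bigl(K_Y^2-6\chi(\O_Y)\bigr)n^4+O(n^3).
\end{equation}

\begin{lemma}\label{sing}
Let $\sigma\colon Y\to S$ be the minimal resolution of a normal projective surface, and let $\mathcal Q_n$ be the image of $\O_{S\times S}$ in $\sigma_*\mathcal P_n$. Then $\chi(\mathcal P_n)\geq\chi(\mathcal Q_n)-O(n^2)$.
\end{lemma}

\begin{proof}
Fix a singular point, with complete local ring $R$. Let $\mathfrak Y$ be the completion of $Y$ along its exceptional curve, and let $Q_n$ be the image of $R\hat\otimes R$ in $H^0(\mathfrak Y,\mathcal P_n)$. By the Leray spectral sequence and the theorem on formal functions, it suffices to prove that
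\begin{equation}\label{local}
h^1(\mathfrak Y,\mathcal P_n)\leq\dim\bigl(H^0(\mathfrak Y,\mathcal P_n)/Q_n\bigr)+O(n^2).
\end{equation}

\emph{Step 1: a generic deformation.}
Cover $\mathfrak Y$ by two affine open sets. Choose vector fields $\theta_1,\dots,\theta_h$ on their intersection which span $H^1(\mathfrak Y,T_Y)$. Extend scalars to $k'=k(c_1,\dots,c_h)$, which does not affect \eqref{local}, and put $\Lambda=k'[[t]]$. By smoothness, $1+t\sum c_i\theta_i$ lifts from $\Lambda/t^2$ to an automorphism $\phi$ of the intersection over $\Lambda$. Gluing by $\phi$ gives a flat formal deformation $\mathfrak Y_\Lambda$.

Let $\mathcal F$ be a vector bundle on $\mathfrak Y_\Lambda$. Its \v Cech complex has two terms and is $t$-adically complete. It follows that $H^1(\mathcal F)$ is a finite $\Lambda$-module, and that
\begin{equation}\label{basechange}
H^1(\mathcal F)/t=H^1(\mathcal F|_{\mathfrak Y}),\qquad
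\operatorname{coker}\bigl(H^0(\mathcal F)\to H^0(\mathcal F|_{\mathfrak Y})\bigr)=H^1(\mathcal F)[t],
\end{equation}
where $[t]$ denotes the kernel of $t$. In particular, the functions that lift to $\mathfrak Y_\Lambda$ form a subring of finite codimension in $R$. Its conductor contains a proper ideal $\mathfrak c$ of $R$ of finite colength.

Lift a system of parameters contained in $\mathfrak c$. This gives a proper adic morphism from $\mathfrak Y_\Lambda$ to the formal spectrum of $\Lambda[[g_1,g_2]]$. The closed fibre is a curve, so an ample line bundle on it lifts. By Grothendieck's existence theorem, $\mathfrak Y_\Lambda$ and its coherent sheaves come from a regular three-dimensional scheme $\mathcal Y$, projective over $\Lambda[[g_1,g_2]]$.

\emph{Step 2: $\mathcal Y$ is finite over the complement of the closed point.}
This holds over $t=0$. If it fails elsewhere, there is an integral divisor $\mathcal C\subset\mathcal Y$ which is proper and flat over $\Lambda$. Its special fibre $C_0$ is an exceptional divisor on $Y$. The normal bundle $N$ of its generic fibre therefore has
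\[
\deg N=C_0^2<0,\qquad\chi(N)=\tfrac12(C_0^2-K_Y.C_0)<0.
\]
So $H^0(N)=0$ and $H^1(N)\neq0$.

Let $\mathcal T$ and $\mathcal T'$ be the sheaves of continuous derivations of $\mathfrak Y_\Lambda$ over $k$ and over $\Lambda$. There is an exact sequence $0\to\mathcal T'\to\mathcal T\to\O^{h+1}\to0$, in which the quotient has basis $\partial_{c_1},\dots,\partial_{c_h},\partial_t$. The connecting map sends $\partial_{c_i}$ to the class of
\[
\phi^{-1}\partial_{c_i}\phi-\partial_{c_i}\equiv t\theta_i\pmod{t^2}.
\]
By Nakayama's lemma, $H^1(\mathcal T')\to H^1(\mathcal T)$ vanishes after inverting $t$.

Differentiating the equation of $\mathcal C$ defines a map $\mathcal T\to N$. It is non-zero by the Jacobian criterion: a reduced non-unit of $k'[[t,y_1,y_2]]$ does not divide all its derivatives with respect to the $c_i$, $t$, $y_1$ and $y_2$. Since $H^0(N)=0$, this map does not factor through $\O^{h+1}$. So $\mathcal T'\to N$ is generically surjective. Coherent sheaves on $\mathcal Y$ have no $H^2$, hence $H^1(\mathcal T')[1/t]\to H^1(N)$ is surjective. But it factors through $H^1(\mathcal T)[1/t]$, so it is zero. This is a contradiction.

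\emph{Step 3: conclusion.}
Apply \eqref{basechange} to the bundle $\mathcal F$ of relative principal parts that deforms $\mathcal P_n$. By Step 2, $H^1(\mathcal F)$ has finite length, so the kernel and the cokernel of $t$ on it have the same dimension. Hence the sections of $\mathcal P_n$ that lift have codimension $h^1(\mathfrak Y,\mathcal P_n)$. They include the image of $\mathfrak c\hat\otimes\mathfrak c$.

Let $I$ be the ideal of the diagonal in $R\hat\otimes R$. The codimension of that image in $Q_n$ is at most the length of $R\hat\otimes R/(\mathfrak c\hat\otimes\mathfrak c+I^n)$. This is a Hilbert--Samuel function of a two-dimensional local ring, so it is $O(n^2)$. This proves \eqref{local}.
\end{proof}

\begin{proposition}[cf. \cite{DL} over $\mathbb C$]\label{reid}
If a minimal surface of general type $Y$ maps birationally onto its image in an abelian variety $A$, then $K_Y^2\geq6\chi(\O_Y)$.
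\end{proposition}

\begin{proof}
Let $S$ be the normalization of the image. Let $\mathcal J$ be the ideal of the fibre over $0$ of the difference map $S\times S\to A$. Outside a set of dimension at most one, $\mathcal J$ is the ideal of the diagonal. So the kernel of the surjection $\O/\mathcal J^n\to\mathcal Q_n$ has no $H^2$, and
\[
h^1(\mathcal Q_n)\leq h^1(\O/\mathcal J^n)\leq\sum_{i<n}h^1(\mathcal J^i/\mathcal J^{i+1}).
\]
Let $W$ be the exceptional divisor of the blow-up of $\mathcal J$. It has dimension three, and $\O_W(1)$ is generated by the cotangent space of $A$ at $0$, hence is nef. For large $i$ we get $h^1(\mathcal J^i/\mathcal J^{i+1})=h^1(\O_W(i))=O(i^2)$, by \cite[VI.2.15]{Ko}. Thus $\chi(\mathcal Q_n)\geq-O(n^3)$. Now apply Lemma \ref{sing} and \eqref{jets}.
\end{proof}

\subsection{Maps of degree at least three}

As in \cite[Section 2]{DLL}, we compare two surfaces by means of a direct image. We estimate its second Chern character by Frobenius pull-back, in place of Bogomolov's inequality.

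\begin{proposition}\label{rel}
Let $X\dashrightarrow Y$ be a separable map of degree $d\geq3$ between minimal surfaces of general type. Suppose that
\[
K_X^2\geq\tfrac{14}3\chi,\qquad K_Y^2\geq6\chi(\O_Y),\qquad\Delta_X\leq\tfrac83\bigl(K_Y^2-2\chi(\O_Y)\bigr).
\]
Then $\Delta_X\geq d\Delta_Y$ and $K_X^2>\frac{28}5\chi$.
\end{proposition}

\begin{proof}
By reduction modulo a large prime, we may assume that $p>0$. Resolve the map to a morphism $\pi\colon X'\to Y$. Let $K$ be the pull-back of $K_X$, and put
\[
G=K_{X'}-K,\qquad D=\pi^*K_Y,\qquad B=K-D.
\]
The ramification divisor has class $B+G$. It contains $G$, because $|mD|$ is free and $mG$ is fixed in $|mK_{X'}|$ for large $m$. So $B$ is effective.

\emph{Step 1: Riemann--Roch.}
For a divisor $M$ on $X'$, put $c(M)=\deg\operatorname{ch}_2(R\pi_*\O(M))$. The first Chern class of $R\pi_*\O(K)$ has degree $D^2+\frac12(B-G).D$ against $K_Y$. Riemann--Roch on $Y$ therefore gives
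\begin{equation}\label{rr}
\chi-d\chi(\O_Y)=\tfrac12\bigl(c(K)+c(B)\bigr)-\tfrac14D^2\leq c(B)+\tfrac14B.D.
\end{equation}

\emph{Step 2: Frobenius.}
We claim that
\begin{equation}\label{frob}
c(B)\leq\tfrac{d-1}{2d}\vol(B),\qquad c(K)\leq\tfrac{d-1}{2d}K^2+\tfrac12K_Y^2.
\end{equation}
Let $M$ be $B$ or $K$. Let $\varphi\colon Y\to Y$ be the absolute Frobenius of exponent $Q=p^e$, and put $X_Q=X'\times_{Y,\varphi}Y$. This surface is Gorenstein. Since $\pi$ is separable, it is integral, with normalization $X'$. The pull-back $M_Q$ of $M$ to $X_Q$ becomes $QM$ on the normalization, and $\omega_{X_Q}$ becomes $Q(B+G)+D$. By duality, $h^2(M_Q)\leq h^0(X',QG+D)=O(1)$. Flat base change then gives
\[
Q^2c(M)+O(Q)=\chi(M_Q)\leq h^0(Y,\varphi^*\pi_*\O(M))+O(1).
\]

The trace maps $\pi_*\O(B)$ to $\O_Y$ and $\pi_*\O(K)$ to $\omega_Y$. After pull-back by $\varphi$, these targets have $1$ and $\frac12Q^2K_Y^2+O(Q)$ sections. The sections of the kernel form a subspace $U\subset H^0(X',QM)$ contained in a $k(Y)$-hyperplane of $k(X)$.

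Let $\xi_1,\dots,\xi_d$ be a basis of $k(X)$ over $k(Y)$. The $d$ spaces $\xi_i^{-1}U$ have zero intersection. They all lie in $H^0(QM+M')$ for a fixed divisor $M'$. Hence $\dim U\leq\frac{d-1}dh^0(QM+M')$. Letting $Q\to\infty$ proves \eqref{frob}.

\emph{Step 3: the numerical estimate.}
Put
\[
z=\sqrt{\frac{\vol(B)}{D^2}},\qquad\kappa=\frac{K^2}{D^2},\qquad s=\frac{\Delta_Y}{K_Y^2},\qquad\sigma=\frac{\Delta_X-d\Delta_Y}{D^2}.
\]
Then $\frac13\leq s\leq1$ and $\Delta_X/D^2=s+\sigma$. Let $P$ be the positive part of $B$. We have $K^2\geq D^2+B.D+P.D+P^2$, and $B.D\geq P.D\geq zD^2$ by the Hodge index theorem. Combining these with \eqref{rr} and \eqref{frob} gives
\begin{equation}\label{three}
\kappa\geq(1+z)^2,\qquad\sigma\geq z-\bigl(1-\tfrac2d\bigr)z^2,\qquad\kappa\leq1+d\sigma+(d-1)z^2.
\end{equation}
The second uses the inequality in \eqref{rr}, and the third uses the equality.

The hypotheses say that $\kappa\leq7(s+\sigma)$ and $s+\sigma\leq\frac{4(1+s)}{3d}$. Hence $(1+z)^2\leq\frac{56}{3d}$. This implies $(1-\frac2d)z\leq\frac23$, by direct inspection for $d\leq6$, and because $z<\frac23$ for $d\geq7$. Therefore
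\[
0\leq\tfrac z3\leq\sigma\leq\tfrac{16}{9d}-\tfrac13.
\]
This proves the first assertion, and shows that $d\leq5$.

The second assertion is $\kappa<\frac72(s+\sigma)$. By \eqref{three}, it suffices to show that $\eta=(d-\frac72)\sigma+(d-1)z^2$ is less than $\frac16$.
\begin{itemize}
\item If $d=3$, then $z\leq\frac79$ and $z-\frac13z^2\leq\frac7{27}$. So $z\leq\frac3{10}$, and $\eta\leq2z^2-\frac z6\leq\frac{13}{100}$.
\item If $d=4$, then $z\leq\frac13$ and $z-\frac12z^2\leq\frac19$. So $z\leq\frac2{15}$, and $\eta\leq\frac1{18}+\frac4{75}$.
\item If $d=5$, then $z\leq\frac1{15}$, and $\eta\leq\frac1{30}+\frac4{225}$.
\end{itemize}
In each case $\eta<\frac16$.
\end{proof}

\section{Surfaces close to the Severi lines}\label{end}

\begin{proof}[Proof of Theorems \ref{gap} and \ref{ineq}]
For $q=2$, Theorem \ref{ineq} is the Severi inequality. So assume that $q\geq3$ and $\Delta_X\leq8(q-2)$. If $X$ is of elliptic type, all assertions follow from Proposition \ref{ell}. That proposition also shows that the double covers described in Theorem \ref{ineq} attain equality.

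Suppose that $X$ is not of elliptic type. It remains to show that
\begin{equation}\label{goal}
K_X^2\geq\tfrac{28}5\chi,\qquad\Delta_X\geq4(q-2),\qquad\Delta_X>4(q-2)\ \text{ if }K_X^2<6\chi.
\end{equation}
By Corollary \ref{low}, $K_X^2\geq\frac{14}3\chi$. So the hypotheses of either theorem imply that $Y$ is not of general type or that $\alb_X$ is separable.

If $Y$ is not of general type, it is elliptic over a curve of genus $q-1$. The base of the induced fibration of $X$ also has genus $q-1$, since genus $q$ would make the Albanese image a curve. Proposition \ref{fibr} gives $\Delta_X\geq4(q-2)$ and $\Delta_X\geq\chi+3(q-2)$. Since $q-2\geq\Delta_X/8$, we get $\Delta_X\geq\frac85\chi$. If $\Delta_X=4(q-2)$, we get $\Delta_X\geq4\chi$. This proves \eqref{goal}.

Now let $Y$ be of general type, and let $\alb_X$ be separable of degree $d$. Proposition \ref{reid} and Lemma \ref{deb} give
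\[
K_Y^2\geq6\chi(\O_Y),\qquad2\Delta_Y\geq K_Y^2-2\chi(\O_Y)\geq3(q-2).
\]
If $d\geq3$, then Proposition \ref{rel} applies. It gives $K_X^2>\frac{28}5\chi$ and $\Delta_X\geq\frac92(q-2)$, which proves \eqref{goal}.

If $d\leq2$, the hypotheses of either theorem force $K_X^2<6\chi$, so $d=2$. By separability, $K_Y.L\geq0$. Inequality \eqref{dc} with $c=6$ gives $L^2>K_Y.L$, and the Hodge index theorem gives $K_Y.L>K_Y^2$. Therefore
\[
\Delta_X\geq2\Delta_Y+2K_Y.L>4\bigl(K_Y^2-2\chi(\O_Y)\bigr)\geq12(q-2),
\]
contrary to our assumption.
\end{proof}

\begin{remark}\label{open}
Separability is used only in Section \ref{sep} and in the last two paragraphs of the proof above. We do not know whether Theorem \ref{gap} holds for all surfaces with $K_X^2<\frac{28}5\chi$.

For separable $\alb_X$, Theorem \ref{ineq} reduces Manetti's inequality $\Delta_X\geq4(q-3)$ to the case where $K_X^2\geq6\chi$, the Albanese image is of general type, and the Albanese degree is at most two. The proof over $\mathbb C$ relies there on the Castelnuovo--de Franchis theorem, and we do not have a substitute for it.
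\end{remark}

\end{document}
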